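# Flat band effects beyond mean-field theory: ground-state pairing gap and superfluid weight of attractive fermions in a Lieb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that the pairing gap and superfluid weight become power laws of the attraction $U$ when the Fermi level lies in the flat band of a Lieb lattice. We study these laws in the two-dimensional Hubbard model, with no mean-field approximation and no projection onto the flat band. For every $U$, the superfluid weight is exactly quadratic in the density $n$ for $2\le n\le4$. For any nonzero staggering of the hopping and small $U$, we prove that every many-body excitation energy equals that of an explicit decoupled model up to a factor $1+O(U)$, uniformly in the volume. To this accuracy the excitation gap is $U/4$ and the superfluid weight is $(n-2)(4-n)\bar gU$, with $\bar g$ the minimal quantum metric. At any fixed $U$, both are strictly positive for sufficiently strong staggering. Without staggering the order parameter remains linear in $U$, but the excitation gap is at most of order $U^2\ln(1/U)$ and the superfluid weight at most of order $U\ln(1/U)$.

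## I. Introduction

Optical lattices allow the band structure and the attraction between fermions to be tuned separately. The Lieb lattice, realized with cold atoms in Ref. [2], has a flat band between two dispersive ones. Fermions in that band have no kinetic energy, so their pairing cannot be treated as a weak perturbation.

Deng, Li, Wu, Sun and Chen [1] studied the ground-state BCS-BEC crossover on this lattice in mean-field theory. Their main finding is that the gap and the in-plane superfluid density follow power laws of the interaction inside the flat band, where the compressibility also becomes very large. Other mean-field work relates the superfluid weight to the quantum metric [3–5], finds a logarithmic enhancement at a band touching [6], and obtains the density dependence from pseudospin symmetry [7]. Controlled numerical results have appeared recently [8].

Exact results for flat-band superfluids are of two kinds. For the full Hubbard model, Lieb's theorem [9] implies off-diagonal long-range order [10], but gives neither a gap nor a stiffness. For models *projected* onto an isolated flat band, the ground states, the gap and the pair mass are known [11]. Their stiffness was conjectured by Gao, Han and Khalaf [12] and proved by Herzog-Arbeitman, Khalaf and Han [13]. Projection, however, discards an extensive perturbation of a gapless system, so these results do not by themselves apply at any nonzero $U$ in the thermodynamic limit. Without projection, a volume-independent gap has been proved at large $U$ [14], and spin-wave bounds are known for repulsive models with a fully polarized Slater ground state [15].

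In this paper we treat the unprojected model. We extend the stiffness law of Refs. [12,13] to all $U$ and to touching bands. We then prove the flat-band power laws, with their coefficients, for staggered hopping. To our knowledge this is the first proof of a nonzero superfluid weight, and of a weak-coupling pairing gap, for the Lieb-lattice Hubbard model. Finally, we show that on the uniform lattice the excitation gap does not follow the linear law.

## II. Theoretical Formalism

Take $M=L^2$ cells on a torus, each with a corner site A and edge sites B and C. The hopping is $1$ inside a cell and $t'\in(0,1]$ between cells, so that $t'=1$ is the uniform lattice. Unlike Ref. [1], we use the on-site interaction and a single layer:

$$H=K+UV,\qquad V=\tfrac12\sum_i(n_{i\uparrow}-n_{i\downarrow})^2,$$

$$K=-\sum_{k\sigma}a^\dagger_{k\sigma}(s_1c_{\mathrm Bk\sigma}+s_2c_{\mathrm Ck\sigma})+\text{h.c.},\qquad s_\mu=1+t'e^{-ik_\mu}.\tag{1}$$

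Here $a=c_{\rm A}$ and $U>0$. Up to a chemical potential, $UV$ is the attraction $-U\sum_in_{i\uparrow}n_{i\downarrow}$. A vector potential $\phi$ replaces $k_1$ by $k_1+\phi$ in $s_1$.

The bands are $0$ and $\pm\varepsilon_k$, with $\varepsilon_k=(|s_1|^2+|s_2|^2)^{1/2}\ge w\equiv\sqrt2(1-t')$. For $t'<1$ define

$$b_k=\frac{s_1c_{\mathrm Bk}+s_2c_{\mathrm Ck}}{\varepsilon_k},\qquad f_k=\frac{s_2^*c_{\mathrm Bk}-s_1^*c_{\mathrm Ck}}{\varepsilon_k}.$$

Their Fourier transforms $b_x,f_x$ are real, orthonormal, exponentially localized orbitals. The operators $d_{x+}=(a_x-b_x)/\sqrt2$ and $d_{x-}=(a_x+b_x)^\dagger/\sqrt2$ remove an upper-band particle and a lower-band hole. With $K_0=\min K$,

$$K-K_0=\sum_{k\sigma\pm}\varepsilon_k\,d^\dagger_{k\sigma\pm}d_{k\sigma\pm}.\tag{2}$$

For an edge site $i$, let $\bar c_i=\sum_y\varphi_i(y)f_y$ be the flat-band part of $c_i$. Then $P_{ij}=\{\bar c_i,\bar c_j^\dagger\}$ is the flat-band projector, and $P_{ii}=1/2$ by symmetry. The projected Hamiltonian [11] is

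$$H_f=\tfrac12\sum_iS_{ii}^2,\qquad S_{ij}=\bar c^\dagger_{i\uparrow}\bar c_{j\uparrow}-\bar c^\dagger_{j\downarrow}\bar c_{i\downarrow}.\tag{3}$$

At $\phi=0$, $H$ commutes with the pseudospin [16] generated by $\eta^+=\sum_i\epsilon_ic^\dagger_{i\uparrow}c^\dagger_{i\downarrow}$ and $\eta^z=(N-3M)/2$. Here $\epsilon_i=-1$ on A and $+1$ on B and C.

We use Lieb's theorems [9] in the following form, valid on any connected bipartite graph. For even $N$ the ground state $|N\rangle$ is unique, and it is positive definite as a matrix between up- and down-spin configurations. The lowest level among all even $N$ is a single multiplet whose pseudospin is half the sublattice imbalance. Thus $|2M\rangle,|2M+2\rangle,\dots,|4M\rangle$ share one energy $E_0$.

On a graph with $\mathcal V$ sites, every state with odd $N$ has energy

$$E\ge E_0+U/(2\mathcal V).\tag{4}$$

This follows from a standard reflection argument [17]. Subtracting $(N_\uparrow-N_\downarrow)^2/2\mathcal V$ from $V$ replaces $n_{i\sigma}$ by $n_{i\sigma}-N_\sigma/\mathcal V$. A Gaussian decoupling then writes the canonical partition function as an average of $z_{N_\uparrow}z^*_{N_\downarrow}$, with $z_N$ a spinless trace. The Cauchy–Schwarz inequality gives Eq. (4) in the zero-temperature limit.

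Let $E_N(\phi)$ be the ground-state energy, with $N$ even and $n=N/M$. We study the order parameter on an edge site $i$, the fermionic excitation gap, the superfluid weight and the pair mass:

$$\Delta=U|\langle N+2|c^\dagger_{i\uparrow}c^\dagger_{i\downarrow}|N\rangle|,\qquad E_g=\tfrac12(E_{N+1}+E_{N-1})-E_N,$$

$$D_s(n)=E_N''(0)/M,\qquad 4/m^*=E''_{2M+2}(0)-E''_{2M}(0).\tag{5}$$

This is the usual flux-curvature definition of $D_s$ [18], also used in Ref. [13] up to a factor 4. Statements about $E_g$ and $\Delta$ refer to $2<n<4$. Constants $C$ never depend on $L$ or $n$.

## III. Results and Discussions

We begin with the density dependence.

**Theorem 1.** *For all $U>0$, $0<t'\le1$ and $2\le n\le4$,*

$$D_s(n)=D_s(2)+\frac{M}{M-1}\,\frac{(n-2)(4-n)}{m^*}.\tag{6}$$

*Proof.* Second-order perturbation theory gives $E_N''=\langle N|H''-2H'RH'|N\rangle$. Primes denote $\phi$ derivatives, and $R$ is the inverse of $H-E_0$ off the ground multiplet and zero on it. The map $c_{i\downarrow}\to\epsilon_ic^\dagger_{i\downarrow}$ turns pseudospin into spin and transposes the down-spin hopping matrix. The hopping matrix of $H''$ is symmetric, so $H''$ is a pseudospin scalar, as is $R$. That of $H'$ is antisymmetric, so $H'$ is the $z$ component of a vector.

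Hence $H'RH'$ has tensor ranks 0 and 2 only. By the Wigner–Eckart theorem, $E_N''$ is a linear function of $(\eta^z)^2$. Fixing its two coefficients at $N=2M$ and $2M+2$ gives Eq. (6). ∎

The proof in Ref. [13] uses the frustration-free structure of projected models. Equation (6) needs only the symmetry, and its $m^*$ includes all interband processes.

The same reasoning applies to the local pseudospin, whose $z$ component is $(n_i-1)/2$. If $\rho_{\rm A}$ is the corner-site occupation at $n=2$, the edge-site occupation is $1-\rho_{\rm A}/2$, and

$$\Delta=\tfrac14U\rho_{\rm A}\sqrt{(n-2+2/M)(4-n)}.\tag{7}$$

This relation is essentially contained in Refs. [7,10].

Theorem 1 does not show that $D_s(2)$ vanishes or that $m^*$ is finite. We prove both in two regimes, each with a small parameter $\lambda$ and a reference Hamiltonian $H_*$.

**(a) Weak coupling at any staggering.** Fix $t'<1$ and set $\lambda=U$. Let $H_*=K-K_0+UH_f$.

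**(b) Any coupling at strong staggering.** Fix $U>0$ and set $\lambda=t'$. By Lieb's theorem and Eq. (4), an isolated cell has a pseudospin doublet as its ground level. Let $H_*=H_{\rm cell}+jt'^2H_{\rm ex}$. Here $H_{\rm cell}$ is $H$ at $t'=0$, measured from its minimum. The operator $H_{\rm ex}$ sums, over neighboring cells, the projector onto the singlet of their two doublets. The coefficient $j(U)$ is the second-order exchange, which we prove to be strictly positive.

**Theorem 2.** *In either regime, for all sufficiently small $\lambda$ and all $L\ge L_0$, there is a unitary $\mathcal U$ commuting with translations, spin and pseudospin such that, on the whole Fock space,*

$$(1-C\lambda)H_*\le\mathcal U^\dagger(H-E_0)\,\mathcal U\le(1+C\lambda)H_*.\tag{8}$$

*The constants $C$ and $L_0$ and the allowed range of $\lambda$ depend only on the fixed parameter. In regime (a),*

$$E_g=\tfrac14U[1+O(U)],\qquad D_s=(n-2)(4-n)\,\bar g\,U[1+O(U)]+O(L^{-1}),\tag{9}$$

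$$\bar g=\min_{\delta\in\mathbb R}\int\frac{d^2k}{(2\pi)^2}\,\frac{|s_2|^2\,|\partial_{k_1}s_1+i\delta s_1|^2}{\varepsilon_k^4}>0.\tag{10}$$

*In regime (b),*

$$E_g\ge\tfrac16U[1-O(t')],\qquad D_s=(n-2)(4-n)\,j\,t'^2[1+O(t')]+O(L^{-1}).\tag{11}$$

*The constants in $O(L^{-1})$ may depend on both $U$ and $t'$.*

The proof occupies Appendices A–D. Although the superfluid is gapless, the state at $n=2$ is gapped at fixed $N$ and can be followed by quasi-adiabatic continuation [19]. The continuation commutes with pseudospin, so it transports all the superfluid ground states at once. Every local correction then annihilates these states and is small *relative to* $H_*$. The last step adapts the method of Ref. [20] to a gapless reference system.

By the min–max principle, Eq. (8) fixes every excitation energy in every symmetry sector up to a factor $1\pm C\lambda$, however small that energy is. In regime (a), the projection is therefore accurate even for the longest-wavelength pair modes. Equation (10) is the minimal quantum metric of Ref. [5]. Regime (b) reaches intermediate and BEC couplings, where projection fails.

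In both regimes $n=2$ is an insulator with a charge gap and zero compressibility. For $2<n<4$ the compressibility is infinite, since the ground states are degenerate.

As $t'\to1$, $\bar g$ diverges logarithmically, and so do stiffness bounds based on the flat-band quantum metric [13,21]. The next result applies directly at the touching point.

**Theorem 3.** *Let $t'=1$. For small $U$ and all sufficiently large even $L$,*

$$|\rho_{\rm A}-1|\le CU,\qquad E_g\le CU^2\ln(1/U),\qquad D_s\le CU\ln(1/U),\tag{12}$$

*with $C$ independent of $U$.*

The proof is in Appendix E. With Eq. (7), the order parameter in the thermodynamic limit is $\frac14U\sqrt{(n-2)(4-n)}\,[1+O(U)]$. This confirms the exponent found in Ref. [1], with a square root in place of the estimated factor $n-2$. The same square root follows from the single-layer gap and number equations of Ref. [1] when they are solved together: the flat band gives $E=|g|/2$ and $\xi/E=3-n$.

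The excitation gap behaves differently. A band-uniform pairing ansatz implies $E_g\ge\Delta$, whereas Eq. (12) gives $E_g/\Delta\to0$ for the on-site interaction. The cause is the zero mode at $k=(\pi,\pi)$ on the corner sites, where pairing is only induced. The hypothesis $t'<1$ in Eq. (9) is therefore necessary. The bound on $D_s$ has the order predicted by mean-field theory [6].

## IV. Conclusions

For the unprojected attractive Hubbard model on the Lieb lattice, the superfluid weight is exactly quadratic in the flat-band filling at every coupling. With staggered hopping, the linear laws for the gap and the superfluid weight hold in the thermodynamic limit with explicit coefficients. A superfluid with a pairing gap exists at each $U$ if the staggering is strong enough. On the uniform lattice, the order parameter and the excitation gap scale differently.

For the uniform lattice we have only upper bounds on $E_g$ and $D_s$, and we have not proved $D_s(2)\to0$. We have not estimated the thresholds in Theorem 2 numerically or treated interlayer hopping.

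## Appendix A: Construction of the unitary

Write $H=H_0+\lambda H_1=\sum_xh_x$, where $h_x$ collects the bond and site terms of cell $x$. In regime (a), supports refer to the orbitals $a_x,b_x,f_x$, and $Q$ counts $d$ excitations. In regime (b), supports refer to sites, and $Q$ counts cells outside their doublet.

In both regimes the $N=2M$ ground state $|0\rangle$ of $H_0$ is a product of even cell states, and pseudospin rotations act cell by cell. For a square $\Lambda$, let $\Pi^0_\Lambda$ project onto the restriction of $|0\rangle$ to $\Lambda$. Let $\Pi_\Lambda$ project onto the irreducible multiplet generated by that lowest-weight state. We write $\Lambda_r(x)$ for the square of radius $r$ about $x$.

Call an even operator *almost local at $x$* if, for every $m$ and $r$, it is within $C_m(1+r)^{-m}$ in norm of an operator supported in $\Lambda_r(x)$, and its norm is bounded uniformly. We use two published results.

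1. A unique gapped ground state of short-range free fermions, or of decoupled cells, stays unique and gapped under weak even finite-range perturbations, uniformly in $L$ [20,22,23].
2. Let $A$ be a sum over cells of almost local Hermitian terms. Commutation with $A$, and the evolution generated by a possibly time-dependent $A$, preserve almost locality. The constants are independent of $L$ and grow at most polynomially in time [23,24].

The first result applies to $H_0+\mu N$ with a small fixed $\mu>0$. It gives the charge gap at $n=2$, and a gap $\gamma>0$ within the sector $N=2M$ for small $\lambda$ and $\phi$. Choose $\gamma$ below every nonzero excitation energy of $H_0$.

Take a real even Schwartz function $\chi$ of integral 1 whose Fourier transform is supported in $(-\gamma,\gamma)$. Let $\theta$ be odd, with $\theta(s)=\int_s^\infty\chi$ for $s>0$. Define

$$\mathcal F(O)=\int\chi(s)e^{isH}Oe^{-isH}ds,\qquad\mathcal I(O)=\int\theta(s)e^{isH}Oe^{-isH}ds.$$

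Integration by parts gives $O+i[H,\mathcal I(O)]=\mathcal F(O)$. Let $\partial_\lambda\mathcal U=i\mathcal I(H_1)\mathcal U$ with $\mathcal U(0)=1$. Then

$$\partial_\lambda(\mathcal U^\dagger H\mathcal U)=\mathcal U^\dagger\mathcal F(H_1)\,\mathcal U.\tag{A1}$$

If $O$ conserves $N$, the gap makes $|2M\rangle$ an eigenvector of $\mathcal F(O)$. So the $N=2M$ ground state of $\mathcal U^\dagger H\mathcal U$ does not change with $\lambda$, and it equals $|0\rangle$. No $\mu N$ term enters these definitions, so $\mathcal U$ commutes with pseudospin.

Since $\mathcal F(H)=H$,

$$G\equiv\mathcal U^\dagger(H-E_{2M})\mathcal U=\sum_x\Phi_x,\qquad\Phi_x=\mathcal U^\dagger\mathcal F(h_x)\mathcal U-\langle2M|h_x|2M\rangle.\tag{A2}$$

Each $\Phi_x$ is Hermitian, is pseudospin invariant, and annihilates $|0\rangle$. The same holds for its $\lambda$ derivatives. All are almost local, uniformly in $\lambda$ and $L$, by result 2 and Duhamel's formula.

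**Lemma 1.** *Let $Z$ be Hermitian and almost local at $x$, with $Z|0\rangle=0$. Then, for every $m$,*

$$\pm Z\le C_m\sum_r(1+r)^{-m}(1-\Pi^0_{\Lambda_r(x)}).$$

*If $Z$ is pseudospin invariant, $\Pi^0$ can be replaced by $\Pi$.*

*Proof.* Let $Z_r$ be the tracial conditional expectation of $Z$ onto $\Lambda=\Lambda_r(x)$. Then $e_r=\|Z-Z_r\|$ decays faster than any power. Since $|0\rangle$ is a product state, $\|Z_r\Pi^0_\Lambda\|=\|Z_r|0\rangle\|\le e_r$. If $Z$ is invariant, so is $Z_r$. Schur's lemma applied to $\Pi_\Lambda Z_r^2\Pi_\Lambda$ then gives $\|Z_r\Pi_\Lambda\|\le e_r$.

Let $p_r$ denote $\Pi^0_\Lambda$ or $\Pi_\Lambda$, as appropriate, and set $Z'_r=(1-p_r)Z_r(1-p_r)$. Then $\|Z-Z_r'\|\le3e_r$, and $Z=\sum_r(Z'_r-Z'_{r-1})$ with $Z'_{-1}=0$. Because $p_r\le p_{r-1}$, the $r$th difference is annihilated by $p_r$. It is therefore bounded by its norm times $1-p_r$. ∎

## Appendix B: Derivation of the comparison at weak coupling

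**Lemma 2.** *For some $p$, $\sum_x(1-\Pi_{\Lambda_r(x)})\le C(1+r)^p(Q+H_f)$.*

*Proof.* The operators $T_{yz}=f^\dagger_{y\uparrow}f_{z\uparrow}-f^\dagger_{z\downarrow}f_{y\downarrow}$, with $y,z\in\Lambda$, generate $U(|\Lambda|)$. This group acts on the two spin species in conjugate representations. Its Casimir operator $\sum T_{yz}^\dagger T_{yz}$ has nonnegative integer eigenvalues. By Schur's lemma its kernel contains exactly one state for each value of $N^f_\uparrow=N^f_\downarrow$, and these states form the pseudospin multiplet. With $Q_\Lambda$ the part of $Q$ in $\Lambda$,

$$1-\Pi_\Lambda\le Q_\Lambda+\sum_{y,z\in\Lambda}T^\dagger_{yz}T_{yz},\qquad T_{yz}=\sum_{ij}\varphi_i(y)\varphi_j(z)S_{ij}.\tag{B1}$$

Fix a state $\psi$ and put $\sigma_{ij}=\|S_{ij}\psi\|$. We have $\|S_{ij}\|\le1$ and $[S_{ij},S_{kl}]=P_{jk}S_{il}-P_{li}S_{kj}$. In particular,

$$[S_{ii},S_{jj}]=P_{ij}(S_{ij}-S_{ji}),$$

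$$[S_{ii},S_{ij}-S_{ji}]=\tfrac12(S_{ij}+S_{ji})-2P_{ij}S_{ii},$$

$$[S_{ik},S_{kj}]=\tfrac12S_{ij}-P_{ij}S_{kk}.$$

Call $ij$ a link if $P_{ij}\ne0$. On a link, the first two identities give $\sigma_{ij}\le C(\sigma_{ii}+\sigma_{jj})/|P_{ij}|$. The third gives $\sigma_{ij}\le2\sigma_{ik}+2\sigma_{kj}+\sigma_{kk}$ for all $i,j,k$.

The links connect all edge sites of the infinite lattice. Indeed, $P$ commutes with restriction to a connected component, so the restriction of a zero mode is a zero mode. Each plaquette carries a zero mode that is nonzero on exactly its four edge sites. No nonempty proper subset of these supports one, since some corner would have just one neighbor in the subset. The four sites thus lie in one component.

By periodicity, finitely many types of link suffice to join any $i$ and $j$ by a path of length $O(|i-j|)$. Their $|P_{ij}|$ stay bounded below on large tori. Bisecting the path repeatedly gives

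$$\sigma_{ij}\le C(1+|i-j|)^2\max_{k\in\text{path}}\sigma_{kk}.$$

Insert this in Eq. (B1), use the Cauchy–Schwarz inequality and the exponential decay of $\varphi$, and sum over $x$. Since $\sum_k\sigma_{kk}^2=2\langle\psi|H_f|\psi\rangle$, the lemma follows. ∎

Taylor's formula in Eq. (A2) now gives

$$G=K-K_0+U\big[\mathcal F_0(V)-\langle0|V|0\rangle\big]+U^2\sum_xZ_x,\tag{B2}$$

where $\mathcal F_0$ is $\mathcal F$ at $\lambda=0$, and $Z_x=\int_0^1(1-s)\,\partial_U^2\Phi_x(sU)\,ds$. Lemmas 1 and 2 give $\pm\sum_xZ_x\le C(Q+H_f)$.

To evaluate the middle term, normal order $V$ in the $d$ operators. There are three kinds of term.

- Terms with no $d$ or $d^\dagger$ are unchanged by $\mathcal F_0$. They follow from $V=\frac12N-\sum_in_{i\uparrow}n_{i\downarrow}$ on replacing $n_{i\sigma}$ by $\bar c^\dagger_{i\sigma}\bar c_{i\sigma}+\frac14$ on edges and by $\frac12$ on corners. The result is $H_f+\langle0|V|0\rangle$.
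- Terms with $d^\dagger$ but no $d$, and their adjoints, change $K$ by at least $w>\gamma$. They are removed by $\mathcal F_0$.
- The rest give $Y=\sum_{\alpha\beta}d^\dagger_\alpha Y_{\alpha\beta}d_\beta$, with bounded row and column sums of $\|Y_{\alpha\beta}\|$. This holds because the orbitals are summable, and free evolution increases their $\ell^1$ norms only polynomially in time. Hence $\pm Y\le CQ$.

Since $wQ\le K-K_0$, we obtain $\pm(G-H_*)\le CUQ+CU^2H_f\le C'UH_*$, which is Eq. (8).

For the gap, note that $S_{ii}$ has eigenvalues $0,\pm\frac12$, and that $\sum_iS_{ii}=N^f_\uparrow-N^f_\downarrow$. Thus $H_f\ge\frac14|N^f_\uparrow-N^f_\downarrow|$, with equality on $(\eta^+)^lf^\dagger_{x\uparrow}|0\rangle$ for $0\le l<M$. States with $Q>0$ cost at least $w$. So the minimum of $H_*$ at every odd $N$ between $2M$ and $4M$ is $U/4$, which gives $E_g$ in Eq. (9).

## Appendix C: Derivation of the comparison at strong staggering

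Lemma 2 holds here with $H_{\rm ex}$ in place of $H_f$. On doublet states, $1-\Pi_\Lambda$ is bounded by the sum of singlet projectors over all pairs in $\Lambda$. Each such projector is half of one minus a transposition, and each transposition is a product of $O(r)$ nearest-neighbor ones.

Expand $G=H_{\rm cell}+t'G_1+t'^2G_2+t'^3G_3$, with $G_3$ the Taylor remainder. The two lemmas give $\pm G_3\le C(Q+H_{\rm ex})$. A hop takes two doublets to excited odd states. Each bond term of $G_1=\mathcal F_0(H_1)$ therefore annihilates two doublets, and $\pm G_1\le CQ$.

It follows that the compression of $G_2$ to $Q=0$ is the usual second-order effective Hamiltonian. By cell parity both hops use the same bond, and by pseudospin symmetry the result is $jH_{\rm ex}$.

Write $G_2-jH_{\rm ex}=\sum_xY_x$. Since $H_0$ does not couple cells, $Y_x$ is supported in a square $\Lambda$ of fixed size, and $Y_x\Pi_\Lambda=0$. If $\Gamma_x$ projects onto $Q_\Lambda=0$, the Cauchy–Schwarz inequality gives

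$$\pm(Y_x-\Gamma_xY_x\Gamma_x)\le C\big[(1-\Gamma_x)/t'+t'(1-\Pi_\Lambda)\big].$$

The operators $\Gamma_xY_x\Gamma_x$ preserve the set of excited cells, and as operators on doublets they sum to zero. With $Q$ cells excited, only $O(Q)$ of them drop out, so $\pm\sum_x\Gamma_xY_x\Gamma_x\le CQ$. Altogether,

$$\pm(G-H_*)\le Ct'(Q+t'^2H_{\rm ex}).$$

This is Eq. (8), provided $j>0$. Odd $N$ requires an odd cell, which costs at least $U/6$ by Eq. (4). This gives $E_g$ in Eq. (11).

To prove $j>0$, consider two cells. Represent states as real matrices $\Psi$ on the spinless Fock space, with the trace inner product [9]. For a real symmetric matrix $h$,

$$H_{\rm cell}\Psi=h\Psi+\Psi h-U\sum_in_i\Psi n_i.$$

The doublet of one cell consists of positive definite matrices $\omega_1,\omega_2$ on its one- and two-particle spaces. Put $\Psi_1=\omega_1\otimes\omega_2$ and $\Psi_2=\omega_2\otimes\omega_1$. The triplet and singlet are $(\Psi_1\pm\Psi_2)/\sqrt2$.

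Let $\kappa$ move a fermion from an edge site $e$ of the second cell to the corner of the first. The only virtual states that distinguish the two signs are $v_\pm=\kappa\Psi_1\pm\Psi_2\kappa$ and their transposes. With $R=H_{\rm cell}^{-1}$ on these odd-cell states,

$$j=\langle v_+,Rv_+\rangle-\langle v_-,Rv_-\rangle.$$

Since $\Psi_1,\Psi_2>0$, we can solve $Rv_-=\Theta\Psi_1+\Psi_2\Theta$ for $\Theta$. Set $y=\Theta\Psi_1-\Psi_2\Theta$. Cyclicity of the trace gives $\langle y,v_+\rangle=\langle v_-,Rv_-\rangle$. The variational bound $\langle v_+,Rv_+\rangle\ge2\langle y,v_+\rangle-\langle y,H_{\rm cell}y\rangle$ then yields

$$j\ge4\langle\Theta\Psi_1,H_{\rm cell}(\Psi_2\Theta)\rangle=2U\sum_i\big\|\Psi_2^{1/2}[n_i,\Theta]\Psi_1^{1/2}\big\|^2.\tag{C1}$$

The equality uses $H_{\rm cell}\Psi_{1,2}=0$ to eliminate $h$.

The commutators $[n_i,\Theta]$ over the first cell sum to $\Theta$. Hence $j>0$ unless $v_-=0$. If $v_-=0$, then $\Psi_1$ commutes with $\kappa^T\kappa=(1-n_{\rm A})n_e$, so $\omega_1$ commutes with $n_{\rm A}$. Its kinetic energy would then vanish, and its total energy would be nonnegative. But the cell ground energy is negative, because the identity matrix has mean energy zero and is not an eigenstate. Thus $j>0$.

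## Appendix D: Derivation of the superfluid weight

Let $\omega_*(q)$ be the lowest level of $H_*$ with $N=2M+2$ and momentum $(q,0)$. In regime (b) it is the magnon energy $jt'^2(1-\cos q)$.

In regime (a) we follow Ref. [11]. With $\pi_i=\varphi_i\varphi_i^T$, $H_f$ acts on a pair amplitude as $\Psi\mapsto\frac12\Psi-\sum_i\pi_i\Psi\pi_i$. Its eigenvalues other than $\frac12$ are those of $\frac12\delta_{ij}-P_{ij}^2$. This is the Laplacian of the connected graph of Appendix B, with weights $P_{ij}^2$. Expanding its lowest Bloch eigenvalue gives, for large $L$,

$$\omega_*(q)=\frac{Uq^2}{4}\min\sum_{i\in\text{cell}}\sum_jP_{ij}^2(r_i-r_j)^2+O(q^3)=\tfrac12U\bar gq^2+O(q^3),$$

up to corrections to $\bar g$ that are exponentially small in $L$. Here $r_i$ is the first coordinate of site $i$, and the minimum is over the offset between B and C. The second equality is Parseval's identity.

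In both regimes, then, $\omega_*=q^2/2m_0+O(q^3)$, with $1/m_0=U\bar g$ or $jt'^2$. At zero momentum the lowest level is simple and isolated, uniformly in $L$. By Eq. (8), the same is true for $G$.

Now extend the unitary by $\partial_\phi\mathcal U=i\mathcal I(\partial_\phi H)\mathcal U$, and define $G(\phi)$ by Eq. (A2). Pseudospin symmetry is lost, but $N$ and momentum are conserved, and $\Phi_x(\phi)|0\rangle=0$ still holds. The first part of Lemma 1 bounds $\pm\partial_\phi^lG$ by $C$ times the number of cells that differ from $|0\rangle$. At $N=2M+2$, charge counting bounds this number by $3Q+2$. In that sector, Eq. (8) therefore gives

$$\pm\partial_\phi^lG(\phi)\le C[G(0)+1],\qquad l=1,2,3.$$

These are form bounds independent of $L$. Perturbation theory for an isolated eigenvalue thus applies on an $L$-independent interval of $\phi$. The lowest zero-momentum eigenvalue $\nu(\phi)$ has a uniformly bounded third derivative there. It is even by time reversal, so $\nu(\phi)=2\phi^2/m^*+O(\phi^3)$.

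At $\phi=2\pi/L$ a gauge transformation removes the flux. It shifts the total momentum by $2\pi N/L$, which modulo $2\pi$ is $0$ for $N=2M$ and $4\pi/L$ for $N=2M+2$. Equation (8) gives $\nu(2\pi/L)=[1+O(\lambda)]\,\omega_*(4\pi/L)$, and so

$$1/m^*=[1+O(\lambda)]/m_0+O(L^{-1}).\tag{D1}$$

Finally, $E_{2M}(\phi)/M=\langle0|\mathcal U^\dagger h_x\mathcal U|0\rangle$ has a uniformly bounded third derivative and period $2\pi/L$. Its second derivative vanishes somewhere in each period, so $D_s(2)=O(L^{-1})$. This is the familiar flux insensitivity of gapped states [25]. Inserting it and Eq. (D1) into Eq. (6) completes the proof of Theorem 2.

## Appendix E: Derivation of the bounds for the uniform lattice

Let $\tilde K$ be the hopping operator with $t'=1-U$, and write $H=\tilde K+UW$. The operator $W$ is a sum of bounded finite-range terms. In this appendix $\varepsilon_k$ and $d$ refer to $\tilde K$, so that

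$$\varepsilon_k^2=2U^2+(1-U)(4+2\cos k_1+2\cos k_2).$$

Put $\ell=\ln(1/U)$, and let a bar denote the average over $k$. For $L\ge1/U$,

$$\overline{\varepsilon^{-1}}\le C,\qquad\overline{\varepsilon^{-2}}\le C\ell,\qquad\overline{\varepsilon^{-3}}\le C/U.$$

If the $o_i$ are bounded odd operators supported near $i$, then $\|Y\|^2\le\|\{Y,Y^\dagger\}\|$ gives

$$\Big\|\sum_iu_io_i\Big\|\le C\|u\|_2.\tag{E1}$$

**Occupations.** We have $(H-E_0+\varepsilon_k)d_k|N\rangle=U[W,d_k]|N\rangle$. Equations (4) and (E1) imply

$$\|d_k|N\rangle\|\le CU/\varepsilon_k.\tag{E2}$$

Since $a_x=(d_{x+}+d^\dagger_{x-})/\sqrt2$, the operator $n_{\rm A}-1$ is a normal-ordered bilinear in the $d$ operators. Hence $|\rho_{\rm A}-1|\le CU\,\overline{\varepsilon^{-1}}\le C'U$. Also, the number $Q_x$ of $d$ excitations in one cell has $\langle Q_x\rangle\le CU^2\ell$.

**Excitation gap.** Introduce Majorana operators $a^1=a_\uparrow+a^\dagger_\uparrow$ and $a^2=i(a^\dagger_\uparrow-a_\uparrow)$, and likewise $a^3,a^4$ for down spin. Write $(-1)^x=(-1)^{x_1+x_2}$. The operator $\zeta=L^{-1}\sum_x(-1)^xa^1_x$ squares to 1 and commutes with the uniform hopping $K$. Therefore

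$$[H,\zeta]=-\tfrac12UO,\qquad O=L^{-1}\sum_x(-1)^xa^2_xa^3_xa^4_x.$$

Write $a^\mu=\alpha^\mu+\alpha^{\mu\dagger}$, with $\alpha^1=(d_{+\uparrow}+d_{-\uparrow})/\sqrt2$ and $\alpha^2=i(d_{-\uparrow}-d_{+\uparrow})/\sqrt2$, and similarly for down spin. These are independent annihilators with dispersion $\varepsilon_k$. With $\alpha^\dagger(u)=\sum_yu_y\alpha_y^\dagger$, define

$$T(\tau)=L^{-1}\sum_x(-1)^x\prod_{\mu=2}^4\alpha^{\mu\dagger}(e^{-\tau\varepsilon}\delta_x),\qquad X=\int_0^\infty T(\tau)\,d\tau.$$

Then $[\tilde K,X+X^\dagger]=T(0)-T(0)^\dagger=O-O'$, where $O'$ collects the monomials of $O$ that contain both creators and annihilators. For $\tilde\zeta=\zeta+\frac12U(X+X^\dagger)$ this gives

$$[H,\tilde\zeta]=-\tfrac12UO'+\tfrac12U^2[W,X+X^\dagger].\tag{E3}$$

The cell terms of $O'$ are anti-Hermitian, anticommute with each other, and annihilate the local $d$ vacuum. Thus $\|O'|N\rangle\|^2\le C\langle Q_x\rangle\le CU^2\ell$.

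To bound $X$, let $u_\tau$ be the site-basis coefficients of one factor in $T(\tau)$. Up to constants and conjugation, their Fourier transforms are $e^{-\tau\varepsilon}$ and $s_\mu e^{-\tau\varepsilon}/\varepsilon$. Hence $\int_0^\infty\|u_\tau\|_2^2\,d\tau\le C\,\overline{\varepsilon^{-1}}\le C'$.

After removing the sign $(-1)^x$, the kernel of $e^{-v\varepsilon^2}$ is $e^{-2vU^2}$ times a random-walk distribution. The gradient of that distribution has $\ell^1$ norm at most $C(1+v)^{-1/2}$. In the same gauge $s_\mu=U+(1-U)\nabla_\mu$. Using $\varepsilon^{-1}=\int_0^\infty(\pi v)^{-1/2}e^{-v\varepsilon^2}dv$, the kernel of $s_\mu/\varepsilon$ has $\ell^1$ norm at most

$$C\int_0^\infty v^{-1/2}\big[U+(1+v)^{-1/2}\big]e^{-2vU^2}dv\le C'\ell.$$

The function $e^{-\tau\varepsilon}$ is a probability mixture of the $e^{-v\varepsilon^2}$, so its kernel has $\ell^1$ norm at most 1. Thus $\|u_\tau\|_1\le C\ell$.

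Let $Z$ be $T(\tau)$ or one of the three Leibniz terms of $[W,T(\tau)]$. Each summand of $Z$ is a product of three operators of the form in Eq. (E1). In $\{Z,Z^\dagger\}$, each pair of cells contributes nine terms, each with one anticommutator and four further factors. Summed over the separation of the cells, the anticommutators have total norm at most $C\|u_\tau\|_1^2$. So $\|Z\|\le C\|u_\tau\|_1\|u_\tau\|_2^2$, and integration over $\tau$ gives $\|X\|,\|[W,X]\|\le C\ell$.

The part of $\tilde\zeta|2M\rangle$ with $N=2M\pm1$ therefore has norm at least $1-CU\ell\ge\frac12$. By Eq. (E3), $H-E_0$ maps it to a vector of norm at most $CU^2\ell$. One of these two sectors thus has a level within $CU^2\ell$ of $E_0$. Its pseudospin is at least $(M-1)/2$, so it occurs at every odd $N$ between $2M$ and $4M$. This bounds $E_g$.

**Superfluid weight.** Let $\mathsf S(k)$ be the $3\times3$ unitary of Sec. II that takes site operators to the band operators of $\tilde K$. Its derivatives obey $\|\partial^l\mathsf S\|\le C\varepsilon^{-l}$ for $l=1,2$, and $|\partial^2\varepsilon|\le C/\varepsilon$. Let $\mathcal W(\phi)$ be the second quantization of $\mathsf S(k+\phi\hat e_1)^\dagger\mathsf S(k)$. The variational principle, with equality at $\phi=0$, gives

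$$D_s\le M^{-1}\,\partial_\phi^2\langle N|\mathcal W^\dagger H(\phi)\mathcal W|N\rangle\big|_{\phi=0}.$$

In $\mathcal W^\dagger\tilde K(\phi)\mathcal W$ only the band energies shift. The filled band contributes $-2\,\overline{\partial^2\varepsilon}$, which tends to zero as $L\to\infty$. By Eq. (E2), excitations contribute at most $CU^2\,\overline{\varepsilon^{-3}}\le C'U$. The hopping part of $UW$ contributes at most $CU\,\overline{\varepsilon^{-2}}$.

In the quartic part of $UW$, terms with the two derivatives on different fermion operators are bounded by $CU\,\overline{\|\partial\mathsf S\|^2}$. If both derivatives act on one operator, Fourier transform that operator and the product of the other three. Each Fourier component of the product is bounded by Eq. (E1), so these terms give at most $CU\,\overline{\|\partial^2\mathsf S\|}$. Every contribution is $O(U\ell)$, which completes the proof of Theorem 3.
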